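\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\mf}{\mathsf}
\newcommand{\imp}{\supset}
\newcommand{\seq}{\Rightarrow}
\newcommand{\diam}{\Diamond}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\lan}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\FW}{\mathbb F}
\newcommand{\logic}{\mf L}
\newcommand{\ML}{\mf{M.L}}
\newcommand{\CL}{\mf{C.L}}
\newcommand{\MPL}{\mf{MPL}}
\newcommand{\fus}{\mf{S4}\oplus\mf L}
\newcommand{\GML}{\mf{G1\text{-}M.L}}
\newcommand{\GCL}{\mf{G1\text{-}C.L}}
\newenvironment{caselist}
  {\begin{enumerate}[leftmargin=*,align=left,itemsep=2pt]}
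  {\end{enumerate}}

\title{Minimal modal logics, their bimodal companions\\ and a cut-free canonical model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dalmonte proved that, for fourteen classical modal logics, two recipes for a counterpart over minimal logic give the same result: (1) pulling back the fusion with S4 along the G\"odel--Johansson translation; (2) allowing exactly one succedent formula in a sequent calculus. We give a short proof of this theorem. It rests on one canonical model, whose worlds are the maximal underivable sequents of the cut-free calculus together with a world that forces everything. The proof treats all fourteen logics together and needs neither syntactic cut elimination nor a completeness theorem for fusions. It yields the axiomatisations, neighbourhood completeness and the admissibility of cut at once. The same construction covers the corresponding constructive modal logics.
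\end{abstract}

\section{Introduction}

A classical modal logic usually has several counterparts over a weaker propositional base. Over intuitionistic logic, for example, the counterparts of $\mf K$ include Wijesekera's logic \cite{wij} and Constructive K \cite{bellin,mendler}. It is therefore useful to know when independent ways of choosing a counterpart agree.

For Johansson's minimal logic \cite{johansson}, such an agreement was established by Dalmonte \cite{dalmonte}. To each of fourteen classical modal logics $\logic$, normal and non-normal, he associates an axiomatic system $\ML$, a class of neighbourhood models, and the single-succedent restriction $\GML$ of a cut-free calculus for $\logic$. With $t$ the extended G\"odel--Johansson translation, his main result is that the following are equivalent for every formula $A$:
\begin{center}
\begin{tabular}{ll}
(a) $\seq A$ is derivable in $\GML$; & (b) $A$ is derivable in $\ML$;\\
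(c) $A^t$ is derivable in $\fus$; & (d) $A$ is valid in all models for $\ML$.
\end{tabular}
\end{center}
The proof in \cite{dalmonte} establishes three separate equivalences. For (a) and (b), it eliminates multicuts by an analysis of pairs of rules. For (b) and (d), it builds a canonical model from segments in the style of \cite{wij}, that is, prime theories equipped with families of sets of prime theories. The required segments are supplied by three constructions, the last of which splits further according to the logic. For (c) and (d), it uses the completeness of the fusions.

Here we prove the single cycle
\[
\text{(a)}\ \Longrightarrow\ \text{(b)}\ \Longrightarrow\ \text{(c)}\ \Longrightarrow\ \text{(d)}\ \Longrightarrow\ \text{(a)}.
\]
Its first three steps are soundness checks, so only one completeness argument remains. Two observations keep that argument short. First, the modal forcing clauses range over all later worlds, so each world has to refute only one formula. An underivable sequent already names such a formula, its succedent, and so determines its own neighbourhoods. Second, we can put a world that forces everything into all of these neighbourhoods but at most one. Diamonds and intersection conditions then need checking only for that one neighbourhood, and each check is a modal rule read contrapositively.

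The ingredients have precedents. Obtaining cut admissibility from the completeness of a cut-free calculus goes back to Sch\"utte \cite{schutte}. For intuitionistic logic, Hermant \cite{hermant} does this with theories that are maximal among those not proving a given formula, and our propositional cases follow that pattern. Worlds that force everything are due to Veldman \cite{veldman}; they are used for Constructive K in \cite{mendler}, and reduced to a single world in \cite{gsc}. Countermodels for Constructive K are extracted from failed proof search in \cite{dgo}. The closest construction is that of Dalmonte and de Groot \cite[Section 2.3]{dg}, for a family of stronger, intuitionistic monotone logics. They keep only the segments generated by the boxed formulas of a prime theory and at most one refuted diamond, and our neighbourhoods have the same shape. Their theories are deductively closed in a Hilbert system, so their model does not address cut-free derivability. Our contribution is to build such neighbourhoods directly over the cut-free calculi, uniformly in $\logic$, and thereby to close the whole cycle.

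After the preliminaries, Section~\ref{sec:comp} proves the two steps that involve the fusion. Section~\ref{sec:seq} proves the other two and concludes with the main theorem. Section~\ref{sec:constr} derives the results of \cite{dalmonte} on constructive logics and on birelational models, and Section~\ref{sec:disc} closes with some remarks.

\subsection{Syntactic preliminaries}

The formulas of $\lan$ are built from propositional variables and $\bot$ by $\land,\lor,\imp,\Box,\diam$. We write $\neg A$ for $A\imp\bot$ and $\top$ for $\neg\bot$. All axioms and rules are schemata. Minimal propositional logic $\MPL$ consists of modus ponens and the usual intuitionistic axioms for $\land,\lor,\imp$, with no axiom for $\bot$. The monotonicity rules are
\[
mon_\Box\ \frac{A\imp B}{\Box A\imp\Box B}\qquad\qquad
mon_\diam\ \frac{A\imp B}{\diam A\imp\diam B}.
\]
Each of the fourteen logics is named by a set of letters: a subset of $\{\mf C,\mf N\}$ together with at most one of $\mf P,\mf D,\mf T$, where $\mf P$ is never combined with $\mf C$. We say that $\logic$ \emph{has} a letter if the letter occurs in its name. Thus $\mf K$, $\mf{KD}$, $\mf{KT}$ are named by $\mf{CN}$, $\mf{CND}$, $\mf{CNT}$. From now on $\logic$ is any one of the fourteen.

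\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clll}
 & Classical axiom & Minimal axioms & For all $\alpha,\beta\in\N(w)$\\ \hline
$\mf C$ & $\Box A\land\Box B\imp\Box(A\land B)$ & $\Box A\land\Box B\imp\Box(A\land B)$, & $\alpha\cap\beta\in\N(w)$\\
 & & $\Box(A\imp B)\imp(\diam A\imp\diam B)$ & \\
$\mf P$ & $\neg\Box\bot$ & $\diam\top$ & $\alpha\neq\emptyset$\\
$\mf D$ & $\Box A\imp\diam A$ & $\Box A\imp\diam A$,\quad $\diam\top$ & $\alpha\cap\beta\neq\emptyset$\\
$\mf T$ & $\Box A\imp A$ & $\Box A\imp A$,\quad $A\imp\diam A$ & $w\in\alpha$\\ \hline
$\mf N$ & $\Box\top$ & $\Box\top$ & (condition: $\N(w)\neq\emptyset$)
\end{tabular}
\caption{\label{fig:ax}Axioms and semantic conditions of the five letters.}
\end{figure}

\begin{definition}[Classical and minimal modal logics]
The logic $\logic$ extends classical propositional logic with $mon_\Box$, $mon_\diam$, the duality $\Box A\leftrightarrow\neg\diam\neg A$, and the classical axioms of its letters (Figure~\ref{fig:ax}). The logic $\ML$ extends $\MPL$ with $mon_\Box$, $mon_\diam$ and the minimal axioms of the letters of $\logic$.\footnote{In \cite{dalmonte} the classical systems are listed with $mon_\Box$ only, the two monotonicity rules being treated as interchangeable; as $\diam$ is primitive, we list both. The axiom $\diam\top$ is omitted there when it follows from $\Box\top$ and $\Box A\imp\diam A$.}
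\end{definition}

We call the second minimal axiom of $\mf C$ $K_\diam$. Every axiom of $\ML$ is a theorem of $\logic$. Indeed, $K_\diam$, $A\imp\diam A$ and $\diam\top$ follow by duality from $\Box(A\imp B)\land\Box\neg B\imp\Box\neg A$, $\Box\neg A\imp\neg A$ and $\neg\Box\bot$, respectively. The last of these holds under $\mf D$, since $\Box\bot$ then implies both $\diam\bot$ and $\Box\top$, that is, $\neg\diam\bot$.

\subsection{Semantic preliminaries}

\begin{definition}[Models]
A \emph{model for $\ML$} is a tuple $\M=\langle\W,\leq,\FW,\N,\V\rangle$, where $\leq$ is a preorder on the non-empty set $\W$, the set $\FW$ of \emph{fallible} worlds and all sets $\V(p)$ are upward closed subsets of $\W$, and $\N:\W\to\mathcal P(\mathcal P(\W))$ satisfies at every $w$ the conditions of the letters of $\logic$ (Figure~\ref{fig:ax}). Forcing is pointwise for $\land$ and $\lor$, and
\begin{center}
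\begin{tabular}{lcl}
$w\Vdash p$ & iff & $w\in\V(p)$;\\
$w\Vdash\bot$ & iff & $w\in\FW$;\\
$w\Vdash B\imp C$ & iff & every $v\geq w$ that forces $B$ forces $C$;\\
$w\Vdash\Box B$ & iff & for all $v\geq w$, some $\alpha\in\N(v)$ has only worlds forcing $B$;\\
$w\Vdash\diam B$ & iff & for all $v\geq w$, every $\alpha\in\N(v)$ has a world forcing $B$.
\end{tabular}
\end{center}
A formula is \emph{valid} in $\M$ if all worlds force it.
\end{definition}

\section{Minimal modal logics via bimodal companions}\label{sec:comp}

\begin{definition}[Fusion and translation]
The \emph{fusion} $\fus$ has the axioms and rules of $\mf{S4}$ for $\Box_1,\diam_1$ and those of $\logic$ for $\Box_2,\diam_2$, over the joint language with a new variable $f$. The translation $t$ commutes with $\land$ and $\lor$, and
\begin{gather*}
p^t=\Box_1p,\qquad \bot^t=\Box_1f,\qquad (A\imp B)^t=\Box_1(A^t\imp B^t),\\
(\Box A)^t=\Box_1\Box_2A^t,\qquad (\diam A)^t=\Box_1\diam_2A^t.
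\end{gather*}
\end{definition}

We use the easy direction of G\"odel's embedding: if $\varphi$ is an intuitionistic propositional theorem without $\bot$, then $\mf{S4}$ proves $\varphi^t$ (\cite{goedel}; for this form of the translation see \cite[Section 9.2]{ts}).

\begin{lemma}\label{lem:trans}
The translation $t$ sends the axioms of $\ML$ to theorems of $\fus$, and the rules of $\ML$ to derivable rules of $\fus$.
\end{lemma}
\begin{proof}
The $\mf{S4}$ principles give the following facts.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $A^t\leftrightarrow\Box_1A^t$ is a theorem, since $A^t$ is built by $\land,\lor$ from $\Box_1$-formulas.
\item $(A\imp B)^t$ and $A^t\imp B^t$ are derivable from each other.
\item From $X\imp Z$ we can derive $\Box_1X\imp\Box_1Z$, and from $X\land Y\imp Z$ we can derive $\Box_1X\land\Box_1Y\imp\Box_1Z$.
\end{enumerate}
An axiom of $\MPL$ has the form $\varphi(A,B,C)$ for a $\bot$-free intuitionistic theorem $\varphi(p,q,r)$. Its translation follows from $\varphi^t$ by substituting $A^t,B^t,C^t$ for $p,q,r$ and using (1). Modus ponens is handled by (2). For the modal principles we use (2) tacitly and write $a=A^t$, $b=B^t$.
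\begin{caselist}
\item[($mon_\Box$, $mon_\diam$, $\Box A\land\Box B\imp\Box(A\land B)$, $\Box A\imp\diam A$)] Take the same principle of $\logic$ for $a,b$ and apply (3).
\item[($\Box\top$, $\diam\top$)] As $\top^t$ is a theorem, the same principle of $\logic$ gives $\Box_2\top^t$ or $\diam_2\top^t$ by monotonicity. Apply necessitation for $\Box_1$.
\item[($K_\diam$)] From $K_\diam$ in $\logic$ and $\Box_1(a\imp b)\imp(a\imp b)$ we get $\Box_2\Box_1(a\imp b)\land\diam_2a\imp\diam_2b$. Now (3) gives the translation of $\Box(A\imp B)\land\diam A\imp\diam B$, from which $K_\diam$ follows in $\MPL$.
\item[($\Box A\imp A$)] $\Box_1\Box_2a$ implies $\Box_2a$, which implies $a$.
\item[($A\imp\diam A$)] By (1), $a$ implies $\Box_1a$, which implies $\Box_1\diam_2a$ by (3).\qedhere
\end{caselist}
\end{proof}

\begin{lemma}\label{lem:model}
Every model $\M$ for $\ML$ carries a classical satisfaction relation $\models$ under which the axioms of $\fus$ are valid, its rules preserve validity, and $w\Vdash A$ iff $w\models A^t$, for all $w$ and $A$.
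\end{lemma}
\begin{proof}
Interpret $p$ by $\V(p)$, $f$ by $\FW$, the connectives classically, and $\Box_1,\diam_1$ by the relation $\leq$. Let $w\models\Box_2X$ if $X$ holds throughout some $\alpha\in\N(w)$, and $w\models\diam_2X$ if $X$ holds somewhere in every $\alpha\in\N(w)$. The $\mf{S4}$ principles hold since $\leq$ is a preorder. Monotonicity and duality are immediate, and each condition of Figure~\ref{fig:ax} directly validates its classical axiom. The last claim is an induction on $A$. For $p$ and $\bot$ it holds since $\V(p)$ and $\FW$ are upward closed. In every other case, the forcing clause of $A$ is the truth condition of $A^t$.
\end{proof}

\section{Minimal modal logics via sequent calculi}\label{sec:seq}

A sequent $\G\seq C$ has a finite multiset $\G$ as antecedent. Its \emph{formula interpretation} $\iota(\G\seq C)$ is $\bigwedge\G\imp C$, or $C$ if $\G$ is empty. The calculus $\GML$, which has no cut rule, is displayed in Figure~\ref{fig:seq}. The convention on $\Sigma$ lets us present all the calculi of \cite{dalmonte} together, with exactly the same rule instances. Without $\mf C$, the rules $\mf m_\Box,\mf m_\diam,\mf n,\mf p,\mf d$ are those called $\mf M_\Box,\mf M_\diam,\mf N_\Box,\mf P_\diam,\mf D$ there. With $\mf C$, the first four are $\mf C_\Box,\mf K_\diam,\mf K_\Box,\mf{CD}$; moreover $\mf m_\Box$ is a special case of $\mf n$, and $\mf d$ of $\mf p$.

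\begin{figure}[t]
\small
\textbf{Propositional and structural rules} ($i=1,2$).
\begin{gather*}
A\seq A\qquad
\frac{\G,A_i\seq C}{\G,A_1\land A_2\seq C}\qquad
\frac{\G\seq A\quad\G\seq B}{\G\seq A\land B}\qquad
\frac{\G,A\seq C\quad\G,B\seq C}{\G,A\lor B\seq C}\\[4pt]
\frac{\G\seq A_i}{\G\seq A_1\lor A_2}\quad\
\frac{\G\seq A\quad\G,B\seq C}{\G,A\imp B\seq C}\quad\
\frac{\G,A\seq B}{\G\seq A\imp B}\quad\
\frac{\G\seq C}{\G,A\seq C}\quad\
\frac{\G,A,A\seq C}{\G,A\seq C}
\end{gather*}
\textbf{Modal rules.} The multiset $\Sigma$ is arbitrary if $\logic$ has $\mf C$, and empty otherwise.
\begin{gather*}
\mf m_\Box\ \frac{\Sigma,B\seq A}{\Box\Sigma,\Box B\seq\Box A}\qquad
\mf m_\diam\ \frac{\Sigma,B\seq A}{\Box\Sigma,\diam B\seq\diam A}\qquad
\mf n\ \frac{\Sigma\seq A}{\Box\Sigma\seq\Box A}\\[4pt]
\mf p\ \frac{\Sigma\seq A}{\Box\Sigma\seq\diam A}\qquad
\mf d\ \frac{\Sigma,B\seq A}{\Box\Sigma,\Box B\seq\diam A}\qquad
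\mf t_\Box\ \frac{\G,A\seq C}{\G,\Box A\seq C}\qquad
\mf t_\diam\ \frac{\G\seq A}{\G\seq\diam A}
\end{gather*}
The rules $\mf m_\Box,\mf m_\diam$ are always present. The letter $\mf N$ adds $\mf n$, the letter $\mf P$ adds $\mf p$, the letter $\mf D$ adds $\mf p$ and $\mf d$, and the letter $\mf T$ adds $\mf t_\Box$ and $\mf t_\diam$.
\caption{\label{fig:seq}The calculus $\GML$.}
\end{figure}

\begin{lemma}\label{lem:sound}
If a sequent $S$ is derivable in $\GML$, then $\iota(S)$ is derivable in $\ML$.
\end{lemma}
\begin{proof}
By induction on derivations. The non-modal rules are sound in $\MPL$, and $\mf t_\Box,\mf t_\diam$ follow from the two axioms of $\mf T$. The rule $\mf m_\Box$ follows from $mon_\Box$ and, if $\Sigma$ is non-empty, the first axiom of $\mf C$. Composing it with $\Box A\imp\diam A$ gives $\mf d$. For empty $\Sigma$, the rules $\mf m_\diam,\mf n,\mf p$ follow from monotonicity, with $\Box\top$ for $\mf n$ and $\diam\top$ for $\mf p$. For non-empty $\Sigma$, $\logic$ has $\mf C$ and hence not $\mf P$, so $\mf n$ and $\mf p$ are instances of $\mf m_\Box$ and $\mf d$. For $\mf m_\diam$, the premiss then gives $\bigwedge\Sigma\imp(B\imp A)$, hence $\bigwedge\Box\Sigma\imp\Box(B\imp A)$, and we conclude by $K_\diam$.
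\end{proof}

We turn to completeness. For a \emph{set} $\G$ of formulas, we write $\G\vdash A$ if $\GML$ derives some sequent $\D\seq A$ with all members of $\D$ in $\G$. This relation is monotone in $\G$ and holds if $A\in\G$; we do not assume that it is transitive. By weakening and contraction, the rules of the calculus apply to sets as well. We put
\[
\G^\circ=\{B\mid\Box B\in\G\}\ \text{ if $\logic$ has $\mf C$},\qquad \G^\circ=\emptyset\ \text{ otherwise}.
\]
Every multiset of members of $\G^\circ$ is an allowed $\Sigma$, and $\Box\G^\circ\subseteq\G$. So each of the following rules, when present, has this contrapositive reading:
\begin{center}
\begin{tabular}{lll}
$\mf m_\Box$: & if $\G\nvdash\Box A$ and $\Box B\in\G$, & then $\G^\circ,B\nvdash A$;\\
$\mf m_\diam$: & if $\G\nvdash\diam A$ and $\diam B\in\G$, & then $\G^\circ,B\nvdash A$;\\
$\mf d$: & if $\G\nvdash\diam A$ and $\Box B\in\G$, & then $\G^\circ,B\nvdash A$;\\
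$\mf n$: & if $\G\nvdash\Box A$, & then $\G^\circ\nvdash A$;\\
$\mf p$: & if $\G\nvdash\diam A$, & then $\G^\circ\nvdash A$.
\end{tabular}
\end{center}

\begin{definition}[Canonical model]\label{def:can}
The set $\W$ consists of
\begin{itemize}[itemsep=0pt]
\item all pairs $w=(\G_w,G)$ such that $\G_w$ is a maximal set with $\G_w\nvdash G$, where we call $G$ the \emph{goal} of $w$;
\item one further world $\ast$, with $\G_\ast=\lan$ and no goal.
\end{itemize}
For a set $\D$ of formulas and a formula $A$, let
\[
[\D]=\{v\in\W\mid\D\subseteq\G_v\},\qquad [\D\,;A]=\{v\in[\D]\mid\G_v\nvdash A\}.
\]
Let $w\leq v$ iff $\G_w\subseteq\G_v$, and let $\FW=[\bot]$ and $\V(p)=[p]$. Finally, $\N(w)$ consists of
\begin{itemize}[itemsep=0pt]
\item the \emph{plain} neighbourhoods: $[\G_w^\circ,B]$ for each $\Box B\in\G_w$, and $[\G_w^\circ]$ if $\logic$ has $\mf N$;
\item the \emph{critical} neighbourhood $[\G_w^\circ\,;A]$, if the goal of $w$ has the form $\diam A$.
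\end{itemize}
\end{definition}

Note that every plain neighbourhood contains $\ast$.

\begin{lemma}\label{lem:ext}
If $\D\nvdash A$, then $[\D\,;A]$ contains a world with goal $A$. Moreover, for every world $w$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item if $B\land C\in\G_w$, then $B,C\in\G_w$;
\item if $B\lor C\in\G_w$, then $B\in\G_w$ or $C\in\G_w$;
\item if $B\imp C\in\G_w$ and $\G_w\vdash B$, then $C\in\G_w$;
\item if $\logic$ has $\mf T$ and $\Box B\in\G_w$, then $B\in\G_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\vdash$ depends only on finite subsets, Zorn's lemma extends $\D$ to a maximal set not deriving $A$. Items (i)--(iv) are trivial for $\ast$. If $w$ has goal $G$, then by maximality $\G_w,E\vdash G$ for every $E\notin\G_w$. So if an item failed, the left rule for $\land$, $\lor$ or $\imp$, or the rule $\mf t_\Box$, would give $\G_w\vdash G$.
\end{proof}

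\begin{lemma}\label{lem:frame}
The canonical model is a model for $\ML$.
\end{lemma}
\begin{proof}
Clearly $\leq$ is a preorder, and $\FW$ and $\V(p)$ are upward closed. We check the condition of each letter of $\logic$ at a world $w$.
\begin{caselist}
\item[($\mf N$)] $[\G_w^\circ]\in\N(w)$.
\item[($\mf C$)] Every plain neighbourhood equals $[\G_w^\circ]$, which includes the critical one. So $\N(w)$ is a chain of at most two sets.
\item[($\mf T$)] By Lemma~\ref{lem:ext}(iv), $w$ lies in $[\G_w^\circ]$ and in every plain neighbourhood. If its goal is $\diam A$, then $\G_w\nvdash A$ by $\mf t_\diam$, so $w$ lies in the critical one too.
\item[($\mf P$, $\mf D$)] The plain neighbourhoods share $\ast$, so only the critical one needs attention. Let the goal of $w$ be $\diam A$. By $\mf p$ and Lemma~\ref{lem:ext}, $[\G_w^\circ\,;A]$ is non-empty, and so it also meets $[\G_w^\circ]$. Under $\mf D$, for each $\Box B\in\G_w$ the rule $\mf d$ gives $\G_w^\circ,B\nvdash A$, so it meets $[\G_w^\circ,B]$ as well.\qedhere
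\end{caselist}
\end{proof}

\begin{lemma}\label{lem:truth}
For every formula $A$ and every world $w$ of the canonical model:
\begin{center}
\textup{(1)} if $A\in\G_w$, then $w\Vdash A$;\qquad \textup{(2)} if $\G_w\nvdash A$, then $w\nVdash A$.
\end{center}
\end{lemma}
\begin{proof}
By simultaneous induction on $A$. For $p$ and $\bot$, both claims hold by definition, since $\G_w\nvdash A$ implies $A\notin\G_w$. For $\land$ and $\lor$, (1) follows from Lemma~\ref{lem:ext}(i),(ii), and (2) from the right rules. Below, all new worlds are supplied by Lemma~\ref{lem:ext}.
\begin{caselist}
\item[($A=B\imp C$)] (1) Let $v\geq w$ force $B$. By i.h., $\G_v\vdash B$. Then $C\in\G_v$ by Lemma~\ref{lem:ext}(iii), so $v\Vdash C$ by i.h.

(2) By the right rule, $\G_w,B\nvdash C$. Take $v\in[\G_w,B\,;C]$. Then $v\geq w$, and by i.h., $v\Vdash B$ and $v\nVdash C$.

\item[($A=\Box B$)] (1) Every $v\geq w$ has the neighbourhood $[\G_v^\circ,B]$, all of whose worlds force $B$ by i.h.

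(2) Take $v\geq w$ with goal $\Box B$. All its neighbourhoods are plain, and by $\mf m_\Box$ and $\mf n$ each is of the form $[\D]$ with $\D\nvdash B$. So each contains a world of $[\D\,;B]$, which by i.h.\ does not force $B$.

\item[($A=\diam B$)] (1) Let $v\geq w$. Its plain neighbourhoods contain $\ast$, which forces $B$ by i.h. If $v$ has a goal $\diam C$, then $\G_v^\circ,B\nvdash C$ by $\mf m_\diam$. So its critical neighbourhood contains a world of $[\G_v^\circ,B\,;C]$, which forces $B$ by i.h.

(2) Take $v\geq w$ with goal $\diam B$. By i.h., no world of its critical neighbourhood $[\G_v^\circ\,;B]$ forces $B$.\qedhere
\end{caselist}
\end{proof}

We can now close the cycle. The case $\G=\emptyset$ of the following theorem is the result stated in the introduction.

\begin{theorem}\label{th:main}
For each of the fourteen logics $\logic$ and every sequent $\G\seq C$, with $A=\iota(\G\seq C)$, the following are equivalent:
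\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $\G\seq C$ is derivable in $\GML$;
\item $A$ is derivable in $\ML$;
\item $A^t$ is derivable in $\fus$;
\item $A$ is valid in all models for $\ML$.
\end{enumerate}
Moreover, cut is admissible in $\GML$: if $\G\seq B$ and $\D,B\seq C$ are derivable, then so is $\G,\D\seq C$.
\end{theorem}
\begin{proof}
The implications from (a) to (b), from (b) to (c) and from (c) to (d) follow from Lemmas~\ref{lem:sound}, \ref{lem:trans} and~\ref{lem:model}, respectively. Suppose that (a) fails. By weakening and contraction, $\G\nvdash C$, where $\G$ is read as a set. Lemma~\ref{lem:ext} gives a world in $[\G\,;C]$. By Lemma~\ref{lem:truth} it forces all of $\G$ but not $C$, so by Lemma~\ref{lem:frame}, (d) fails. Finally, the sequents satisfying (b) are closed under cut, by reasoning in $\MPL$.
\end{proof}

\section{Constructive modal logics}\label{sec:constr}

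\subsection{Neighbourhood semantics and sequent calculi}

\begin{definition}
The logic $\CL$ is $\ML$ extended with $\bot\imp A$. The calculus $\GCL$ extends $\GML$ with the initial sequent $\bot\seq{}$ and with right weakening, from $\G\seq{}$ to $\G\seq A$. It also allows the succedent $C$ to be empty in the rules of Figure~\ref{fig:seq} where it occurs, which we call \emph{left rules}. The interpretation $\iota$ reads an empty succedent as $\bot$. A model for $\ML$ is \emph{constructive} if for all $w\in\FW$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $w\in\V(p)$ for all $p$;
\item some $\alpha\in\N(w)$ is included in $\FW$;
\item every $\alpha\in\N(w)$ meets $\FW$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:constr}
For every sequent $S$, the following are equivalent: \textup{(a)} $S$ is derivable in $\GCL$; \textup{(b)} $\iota(S)$ is derivable in $\CL$; \textup{(c)} $\iota(S)$ is valid in all constructive models for $\ML$. Hence cut is admissible in $\GCL$.
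\end{theorem}
\begin{proof}
That (a) implies (b) is shown as in Lemma~\ref{lem:sound}, using $\bot\imp A$ for right weakening.

By Lemmas~\ref{lem:trans} and~\ref{lem:model}, the formulas valid in a given model include the axioms of $\ML$ and are closed under its rules. In a constructive model, all fallible worlds force every formula $A$. This is an induction on $A$, using the upward closure of $\FW$, and (i), (ii), (iii) for variables, $\Box$, $\diam$, respectively. So $\bot\imp A$ is valid too, and (b) implies (c).

Now build the canonical model with $\vdash$ taken from $\GCL$. Lemmas~\ref{lem:ext}--\ref{lem:truth} use only closure under the rules of $\GML$, so they still hold. Since $\bot\seq G$ is derivable for every $G$, we have $\FW=\{\ast\}$. The world $\ast$ lies in every $\V(p)$, has the neighbourhood $[\lan^\circ,\bot]=\{\ast\}$, and lies in all of its neighbourhoods, as these are plain. So the model is constructive, and (c) implies (a) as before when $S$ has a non-empty succedent.

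If $S$ is $\G\seq{}$, this argument gives a derivation of $\G\seq\bot$, which we turn into one of $\G\seq{}$ by induction on its height. If it is $\bot\seq\bot$, we take $\bot\seq{}$. If it ends with right weakening, we delete that step. Otherwise it ends with a left rule, and we apply the i.h.\ to the premisses that carry the succedent of the conclusion. Cut admissibility follows from (b) as before.
\end{proof}

\subsection{Minimal K and constructive K}

For $\logic=\mf K$, birelational models are also considered in \cite{dalmonte}. They have a binary relation $\R$ in place of $\N$, and their forcing relation is the one obtained by setting $\N(w)=\{\R(w)\}$, where $\R(w)$ is the set of successors of $w$. Such a model is \emph{constructive} if every fallible $w$ lies in all $\V(p)$ and satisfies $\emptyset\neq\R(w)\subseteq\FW$.

\begin{theorem}
A formula is derivable in $\mf{M.K}$ if and only if it is valid in all birelational models. It is derivable in $\mf{C.K}$ if and only if it is valid in all constructive birelational models.
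\end{theorem}
\begin{proof}
Setting $\N(w)=\{\R(w)\}$ turns a (constructive) birelational model into a (constructive) model for $\mf{M.K}$, which gives soundness. In the two canonical models, $\N(w)$ is a non-empty chain of at most two sets. Let $\R(w)$ be its least member. This leaves forcing unchanged and gives $\R(\ast)=\{\ast\}$, whence completeness.
\end{proof}

\section{Discussion}\label{sec:disc}

\textbf{What the proof uses.}
Beyond elementary propositional and modal reasoning, the only result quoted is the soundness of G\"odel's translation. In comparison with \cite{dalmonte}, we need no cut reductions, no segments, no completeness theorem for fusions, no derivations of the axioms in the sequent calculi, and no separate canonical model for $\mf K$. The direct soundness proof given there is replaced by Lemma~\ref{lem:trans}. The price is the usual one for a semantic argument: we show that cut is admissible, but give no local procedure that removes cuts from a derivation.

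\medskip
\textbf{Finite models.}
Let $\Phi$ be a finite set of formulas closed under subformulas. In Definition~\ref{def:can}, keep $\ast$ as it is, but take the goals from $\Phi$ and let the sets $\G_w$ be maximal among the subsets of $\Phi$. Our proofs only ever pass from formulas to their subformulas. Hence Lemma~\ref{lem:ext} holds for $\D\cup\{A\}\subseteq\Phi$, Lemma~\ref{lem:frame} is unchanged, and Lemma~\ref{lem:truth} holds for $A\in\Phi$. Consequently, a formula with $n$ subformulas that is not derivable in $\ML$, or in $\CL$, has a countermodel of the corresponding kind with at most $n2^n+1$ worlds.

\end{document}
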